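\documentclass[10pt,a4paper]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cH}{\mathscr H}
\newcommand{\cI}{\mathscr I}
\newcommand{\cM}{\mathscr M}
\newcommand{\cR}{\mathscr R}
\newcommand{\cS}{\mathscr S}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Clo}{Clo}

\title{The remaining reducts of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C40; secondary 08A40, 06B15, 06B25}
\keywords{reduct, primitive positive definition, local clone, monoidal interval, bounded lattice, closure operator}

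\begin{document}

\begin{abstract}
Bodirsky, Chen and Pinsker classified the reducts of equality up to primitive positive interdefinability, with the exception of two monoidal intervals of clones. They asked for the cardinality of the interval which belongs to the monoid of injections and constants. We show that it is the continuum. More precisely, the complete sublattices of this interval are exactly the inverse limits of sequences of finite lattices that are bounded in the sense of McKenzie. The other interval consists of two halves. The same characterization holds for the lower half, and it holds for the upper half with upper bounded lattices in place of bounded ones. Consequently, the lattice of reducts of equality satisfies no non-trivial identity, although all its modular sublattices are distributive.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{For model theorists}
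The reducts of $(\N,=)$, considered up to primitive positive (pp) interdefinability, form a complete lattice. This lattice sits inside the corresponding lattice of every countably infinite structure, so any classification of reducts up to pp interdefinability has to deal with it. Bodirsky, Chen and Pinsker~\cite{BCP} determined it outside of two intervals, and found an order embedding of the power set of $\omega$ into one of them. They left open whether these two intervals can be described, and singled out two questions. The first, whether pp definability is decidable, was answered positively by Bodirsky, Pinsker and Tsankov~\cite{BPT}. The second asks for the cardinality of the other interval. As everything outside the two intervals is countable, this amounts to counting the reducts whose non-empty relations contain the constant tuples. To our knowledge it has remained open.

We prove that there is a continuum of such reducts. This is a by-product of a more precise result. The two intervals fall naturally into three pieces, and for each piece we determine exactly which lattices occur as its complete sublattices.

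\subsection{For universal algebraists}
Our object is the lattice $\fL$ of locally closed clones on $\N$ which contain all permutations. Without the requirement on permutations, the clone lattice has every algebraic lattice with countably many compact elements as a complete sublattice~\cite{Pin}. It turns out that $\fL$ is much more restricted: it does not even contain the five-element modular lattice $M_3$. Its uncountable pieces are governed by the boundedness conditions from the theory of free lattices, and they are as complicated as these conditions allow. For example, a finite lattice embeds into the monoidal interval of the injections and constants if and only if it arises from the one-element lattice by Day's doubling of intervals.

\subsection{For computer scientists}
Reducts of $(\N,=)$ are known as equality constraint languages. The complexity of their constraint satisfaction problems~\cite{BK} and of the quantified variants~\cite{ZMW} has been classified. Our results concern their expressive power. We show that the lattice of acyclic propositional Horn theories (cf.~\cite{HK}) over a fixed infinite sequence of variables is, up to duality, an interval in the lattice of these languages.

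The main device is to let operations act on tuples with undefined entries. This viewpoint comes from the semantics of programming languages. The operations which we call cubical are relatives of Berry's stable functions~\cite{Ber}, and the relations $\underline R_n$ of~\cite{BCP} correspond to some of Sieber's sequentiality relations~\cite{Sie}. No results from that area are used.

\section{Clones, lattices, and closure operators}

\subsection{Notions from clone theory}
From now on, \emph{clone} means member of $\fL$, and $\cl{\cdot}$ denotes generation in $\fL$. Every clone $\cC$ equals $\Pol\Inv(\cC)$, and for every reduct $\Gamma$ of $(\N,=)$ the set $\Inv\Pol(\Gamma)$ consists of the relations pp-definable in $\Gamma$~\cite{BN}. Hence $\fL$ is dual to the lattice of reducts. The \emph{fibres} of an operation are its kernel classes. By local closure, a clone which contains $f$ contains all operations with the same fibres.

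We use the notation of~\cite{BCP}. The monoid of unary injections is $\cI$, a superscript $+$ adds the constant operations to a set, and the \emph{monoidal interval} $I_\cM$ consists of the clones whose unary part is $\cM$. The Horn clone $\cH$ consists of the operations which are injective up to fictitious variables. Richard's clone $\cR$ consists of the operations $f$ which are \emph{injective in one direction}, that is, for some $i$ we have $f(x)\ne f(y)$ whenever $x_i\neq y_i$.

For $Y\subseteq\N$, let $b_Y$ be a binary operation whose fibres are the sets $\{y\}\times\N$ with $y\in Y$, and singletons. The bar clone is $\cB=\cl{b_{\{0\}}}$. It contains $\cH$ and all $b_Y$ with $Y$ finite~\cite[Section~6.2]{BCP}, and thus all $b_Y$ by local closure. For $n\geq3$, let $f_n$ be an $n$-ary operation whose fibres are the sets $\{x: x_j=i\text{ for all }j\neq i\}$ for $1\le i\le n$, and singletons. The odd clone is $\cS=\cl{f_3}$.

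\begin{thm}[{\cite[Theorems 13 and 15]{BCP}}]\label{thm:BCP}\
\begin{enumerate}
\item $I_\cI$ is the disjoint union of $[\cl\cI,\cS]$ and $[\cR,\Pol(\neq)]$. The former consists of $\cl\cI\subsetneq\cH$ with $[\cB,\cS]$ on top.
\item $I_{\cI^+}$ consists of $\cl{\cI^+}\subsetneq\cH^+$ with $[\cB^+,\cS^+]$ on top. Moreover, $f\in\cS^+$ iff $f(g_1,\dots,g_k)\in\cI^+$ for all $g_1,\dots,g_k\in\cI^+$.
\item Deleting the constants is a complete lattice embedding of $I_{\cI^+}$ into $[\cl\cI,\cS]$.
\end{enumerate}
\end{thm}

\subsection{Notions from lattice theory}
Complete sublattices, homomorphisms and congruences are understood with respect to non-empty meets and joins. A finite lattice $L$ is \emph{upper bounded} if there is a homomorphism from a finitely generated free lattice onto $L$ under which each element has a largest preimage. \emph{Lower bounded} is the dual notion, and \emph{bounded} means both. A lattice is \emph{meet-semidistributive} if $x\wedge y=x\wedge z$ implies $x\wedge y=x\wedge(y\vee z)$.

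For $a\le b$ in a lattice $K$, the \emph{doubling} of the interval $[a,b]$ is
\[
K[a,b]=\{(x,1):x\geq a\}\cup\{(x,0):x\le b\text{ or }x\not\geq a\},
\]
ordered componentwise. It is a lattice, and the projection onto $K$ is a homomorphism. We need the following classical facts; see~\cite[Chapter~II]{FJN} for (1)--(3).

\begin{thm}\label{thm:lattices}\
\begin{enumerate}
\item The finite upper bounded lattices are meet-semidistributive, and their class is closed under sublattices and finite products.
\item \textup{(Day~\cite{Day79})} A finite lattice is bounded iff it arises from the one-element lattice by a sequence of doublings of intervals.
\item \textup{(Day~\cite{Day77})} Every finitely generated free lattice is a subdirect product of finite bounded lattices.
\item \textup{(Adaricheva~\cite{Ada}, Repnitski\u\i~\cite{Rep})} A finite lattice is lower bounded iff it embeds into the lattice of subsemilattices of a finite semilattice.
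\end{enumerate}
\end{thm}

\begin{defn}
A lattice is \emph{pro-bounded} if it is isomorphic to a complete sublattice of a countable product of finite bounded lattices. \emph{Pro-upper-bounded} lattices are defined analogously.
\end{defn}

Equivalently, these are the inverse limits of sequences of finite (upper) bounded lattices. Indeed, an inverse limit is a complete sublattice of the product. Conversely, a complete sublattice of a countable product is the inverse limit of its projections to the finite initial subproducts, because a nested sequence of kernel classes contains the join of their least elements.

\subsection{Closure operators}
Let $\Clo(T)$ be the lattice of closure operators on a set $T$, ordered pointwise. Meets are pointwise intersections, and the closed sets of a join are the common closed sets. Write $[n]=\{1,\dots,n\}$. The dual of $\Clo([n])$ is the lattice of those subsemilattices of $(2^{[n]},\cap)$ which contain $[n]$, and every finite semilattice embeds into some $2^{[n]}\setminus\{[n]\}$. So Theorem~\ref{thm:lattices}(4) says that \emph{the finite upper bounded lattices are the lattices embeddable into some $\Clo([n])$}.

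Now let $T$ be a finite chain or the chain of positive integers. For $Z\subseteq T$ write $Z_{<t}=\{s\in Z:s<t\}$. We call $c\in\Clo(T)$ \emph{acyclic} if $t\in c(Z)\setminus Z$ implies $t\in c(Z_{<t})$. Equivalently, the closed sets of $c$ are the models of a set of implications $Z\to t$ with $Z\subseteq T_{<t}$. By the first description the acyclic operators are closed under meets, and by the second under joins. They thus form a complete sublattice $\Lambda(T)$ of $\Clo(T)$. For the chain of positive integers we simply write $\Lambda$.

\section{The result}

We begin with the clones below $\cS^+$. Item (2) answers the question of Bodirsky, Chen and Pinsker.

\begin{thm}\label{thm:main}
Let $J$ be one of the intervals $I_{\cI^+}$ and $[\cl\cI,\cS]$. Then:
\begin{enumerate}
\item $J$ is pro-bounded.
\item $I_{\cI^+}$ has a subinterval isomorphic to $\Lambda$, and $|J|=2^{\aleph_0}$.
\item A lattice is isomorphic to a complete sublattice of $J$ iff it is pro-bounded. In particular, a finite lattice embeds into $J$ iff it is bounded.
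\end{enumerate}
\end{thm}

Above $\cB^+$, a finite set of relations only sees a finite part of this lattice.

\begin{thm}\label{thm:finite}
For $\cC\in[\cB^+,\cS^+]$, the following are equivalent.
\begin{enumerate}
\item $\cC=\Pol(\Gamma)$ for a finite set $\Gamma$ of relations.
\item $f_n\in\cC$ for some $n\geq3$.
\item The interval $[\cC,\cS^+]$ is finite.
\end{enumerate}
\end{thm}

The next theorem is the exact form of~\cite[Theorem~13(5)]{BCP}, which provides an order embedding of a power set into $[\cR,\Pol(\neq)]$.

\begin{thm}\label{thm:richard}\
\begin{enumerate}
\item $[\cR,\Pol(\neq)]$ is pro-upper-bounded.
\item It has a subinterval isomorphic to $\prod_{n\geq1}\Clo([n])$.
\item A lattice is isomorphic to a complete sublattice of $[\cR,\Pol(\neq)]$ iff it is pro-upper-bounded. In particular, a finite lattice embeds into it iff it is upper bounded.
\end{enumerate}
\end{thm}

One might now expect that all of $I_\cI$ is pro-upper-bounded. This is false, so the two halves do need separate statements.

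\begin{thm}\label{thm:whole}\
\begin{enumerate}
\item $I_\cI$ is not meet-semidistributive.
\item Every finitely generated free lattice embeds into each of the three intervals of Theorems~\ref{thm:main} and~\ref{thm:richard}. Hence none of them satisfies a non-trivial lattice identity.
\item $M_3$ does not embed into $\fL$. Hence every modular sublattice of $\fL$ is distributive.
\end{enumerate}
\end{thm}

Section~\ref{sec:cubes} contains the proofs of Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:finite}. Items (2) and (3) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:interval} and~\ref{sec:universal}, and Theorems~\ref{thm:richard} and~\ref{thm:whole} in Sections~\ref{sec:richard} and~\ref{sec:whole}. Throughout, we use operations which have one variable for each orbit of a relation and are as injective as possible. This idea is taken from the violators of~\cite[Section~6.5]{BCP}.

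\subsection{Further notation}
Let $\N_*=\N\cup\{*\}$, where $*$ stands for an undefined entry, and let $V$ be a finite set. A \emph{row} on $V$ is a set $P$ of pairwise disjoint non-empty subsets of $V$, called \emph{blocks}. Their union is the \emph{domain} of $P$. The \emph{restriction} of $P$ to $U\subseteq V$ consists of the non-empty intersections of $U$ with blocks of $P$. The partition of $U$ into singletons is $\Delta_U$. We write $X\preceq P$ if every block of $X$ is contained in a block of $P$; this is a partial order on rows. The \emph{pattern} of $t\in\N_*^V$ is the row formed by the non-empty sets $t^{-1}(n)$, $n\in\N$. A \emph{family} on $V$ is a non-empty set of rows which is closed under restriction.

\section{The basis: Cubes and rows}\label{sec:cubes}

\subsection{Cubical operations}
For $a\in\N_*^k$, the \emph{cube} $[a]$ is the set of all $x\in\N^k$ with $x_i=a_i$ whenever $a_i\neq*$. The coordinate $i$ is \emph{free} in this cube if $a_i=*$, and \emph{fixed} otherwise. An operation is \emph{cubical} if all its fibres are cubes.

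\begin{lem}\label{lem:cubical}
$\cS^+$ is the set of cubical operations.
\end{lem}
\begin{proof}
We use Theorem~\ref{thm:BCP}(2). Let $f$ be cubical and $g=(g_1,\dots,g_k)$ with $g_i\in\cI^+$. A cube containing $g(s)$ and $g(t)$, where $s\ne t$, contains the whole range of $g$. So $f(g)$ is injective or constant.

Conversely, let $f\in\cS^+$ and $f(x)=f(y)$, and let $C$ be the smallest cube containing $x$ and $y$. Call two points of $C$ opposite if they differ in all free coordinates. Three pairwise opposite points lie in the range of some $g$ as above. Hence, if $f$ agrees on two of them, it agrees on all three. Given $z\in C$, choose $z',z''\in C$ opposite to each other and to $x,y,z$. Then $f(z')=f(z'')=f(x)$, and therefore $f(z)=f(x)$. So $f$ is constant on $C$.

Now take a cube $C'$ which is maximal within a fibre, and any $y$ in this fibre. Choose $x\in C'$ differing from $y$ in all free coordinates of $C'$. The smallest cube containing $x$ and $y$ contains $C'$ and lies in the fibre. Thus $y\in C'$.
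\end{proof}

For cubical $f$ define $f^*:\N_*^k\to\N_*$ by $f^*(a)=n$ if $f$ has constant value $n$ on $[a]$, and $f^*(a)=*$ if $f$ is not constant on $[a]$. Replacing entries of $a$ by $*$ either keeps $f^*(a)$ or turns it into $*$; we call this \emph{monotonicity}. Let $\delta:\N^2\to\N_*$ send $(n,n)$ to $n$ and all other pairs to $*$. Since fibres are cubes, we have
\[
\delta(f(x),f(y))=f^*(\delta(x_1,y_1),\dots,\delta(x_k,y_k)).
\]
In particular, $f\mapsto f^*$ respects composition.

We say that $f$ \emph{preserves} a family $F$ on $V$ if $f^*$ preserves the set of tuples with pattern in $F$. By the displayed equation, this means that $f$ preserves the preimage of that set under $\delta$, which is an ordinary relation of arity $2|V|$. For $\cC\in[\cB,\cS^+]$, call $F$ \emph{$\cC$-closed} if all $f\in\cC$ preserve it, and let $\cC(F)$ be the least $\cC$-closed family containing $F$. By monotonicity, $\cC(F)$ consists of the restrictions of the patterns of the tuples $f^*(t_1,\dots,t_k)$, where $f\in\cC$ and the $t_i$ have patterns in $F$.

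For a non-empty row $Q$ on $V$, let $F/Q$ be the following family on the set $Q$. A row belongs to $F/Q$ if replacing each of its blocks by the union of that block gives a member of $F$.

\begin{lem}\label{lem:test}
Let $\cC\in[\cB,\cS^+]$.
\begin{enumerate}
\item $Q\in\cC(F)$ iff $\Delta_Q\in\cC(F/Q)$.
\item Let $F$ consist of the restrictions of the patterns of $t_1,\dots,t_k\in\N_*^V$, and put $a_v=(t_1(v),\dots,t_k(v))$. Then $\Delta_V\in\cC(F)$ iff the cubes $[a_v]$ are pairwise disjoint and $\cC$ contains an operation whose fibres are these cubes and singletons.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A tuple on $Q$ gives a tuple on $V$ which is constant on the blocks of $Q$ and $*$ elsewhere. This proves the implication from right to left. For the converse, let $Q$ be a restriction of the pattern of $f^*(s_1,\dots,s_k)$. For $\beta\in Q$, let $[a_\beta]$ be the fibre of $f$ belonging to the value on $\beta$. If $a_\beta(i)\neq*$, then $s_i$ has constant value $a_\beta(i)$ on $\beta$. So the tuples $(a_\beta(i))_{\beta\in Q}$ have patterns in $F/Q$, and $f^*$ maps them to a tuple with pattern $\Delta_Q$.

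(2) Only the implication from left to right needs proof. By monotonicity, and after composing with permutations and projections, we obtain a $k$-ary $g\in\cC$ such that $g^*(t_1,\dots,t_k)$ has pattern $\Delta_V$. So the cubes $[a_v]$ lie in distinct fibres of $g$. Suppose that $i$ is fixed in $[a_v]$, and let $Y=\N\setminus g([a_v])$. Passing from $g$ to $b_Y(g(x),x_i)$ divides the fibre containing $[a_v]$ according to $x_i$, and changes no other fibre. After doing this for all such $v$ and $i$, every $[a_v]$ is a fibre of $g$. Finally pass to $b_Y(g,\iota)$, where $\iota$ is a $k$-ary injection and $Y$ is now the set of values of $g$ on the cubes $[a_v]$.
\end{proof}

\begin{defn}
A family $F$ on $V$ is \emph{separating} if any two elements of $V$ lie in distinct blocks of some row of $F$. In this case choose a tuple $t_P$ with pattern $P$ for each $P\in F$. The cubes $[a_v]$, where $a_v=(t_P(v))_{P\in F}$, are disjoint. We let $f_F$ be an operation whose fibres are these cubes and singletons. The family $F$ is \emph{full} if it contains $\Delta_{V\setminus\{v\}}$ for all $v\in V$.
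\end{defn}

Thus $\Delta_V\in\cC(F)$ iff $F$ is separating and $f_F\in\cC$.

\begin{prop}\label{prop:translation}
Let all clones below be in $[\cB,\cS^+]$.
\begin{enumerate}
\item $(\bigcap_i\cC_i)(F)=\bigcap_i\cC_i(F)$.
\item $F$ is $(\bigvee_i\cC_i)$-closed iff it is $\cC_i$-closed for all $i$.
\item If $\cC\not\subseteq\cD$, then there is a full $\cD$-closed family $G$ on some set $W$ such that $\Delta_W\in\cC(G)\setminus G$.
\end{enumerate}
\end{prop}
\begin{proof}
Item (1) holds since $Q\in\cC(F)$ iff $F/Q$ is separating and $f_{F/Q}\in\cC$. Item (2) holds since preserving $F$ means preserving a relation.

For (3), take $f\in\cC$ and a finite set on which no operation of $\cD$ agrees with $f$. Apply Lemma~\ref{lem:test}(2) to the fibres $[a_v]$ of $f$ which meet this set. We obtain a family $F$ on a set $W$ with $\Delta_W\in\cC(F)\setminus\cD(F)$. Choose such a pair $F,W$ with $|W|$ minimal. By Lemma~\ref{lem:test}(1), the proper restrictions of $\Delta_W$ lie in $\cD(F)$. So $G=\cD(F)$ is as required.
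\end{proof}

\subsection{A sequence of doublings}

\begin{prop}\label{prop:probounded}
The interval $[\cB,\cS^+]$ is pro-bounded.
\end{prop}
\begin{proof}
List the families on the sets $[n]$, $n\geq1$, as $F_1,F_2,\dots$. Families on smaller sets come first, and among families on the same set, each one comes before its proper subfamilies. If $F_r$ is a family on $V$, put $\varepsilon_r(\cC)=1$ if $\Delta_V\in\cC(F_r)$, and $\varepsilon_r(\cC)=0$ otherwise. Write $\cC\sim_r\cD$ if $\varepsilon_1,\dots,\varepsilon_r$ agree on $\cC$ and $\cD$. By Proposition~\ref{prop:translation}, these equivalence relations respect arbitrary meets and have trivial intersection. It suffices to prove by induction that $\sim_r$ is a complete congruence, and that its quotient $L_r$ equals $L_{r-1}$ or arises from it by doubling an interval. Here $L_0$ has one element.

Let $F=F_r$ be a family on $V$. We may assume that $\sim_r$ differs from $\sim_{r-1}$, so $\Delta_V\notin F$. Call $\cC$ \emph{quiet} if $\cC(F)\subseteq F\cup\{\Delta_V\}$. Every row $Q\neq\Delta_V$ has fewer than $|V|$ blocks. By Lemma~\ref{lem:test}(1), the $\sim_{r-1}$-class of $\cC$ therefore determines whether $Q\in\cC(F)$, and in particular whether $\cC$ is quiet.

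Suppose that $\cC$ is not quiet, as witnessed by $Q$. Adding the restrictions of $Q$ to $F$ gives a family $F_q$ with $q<r$, and $\varepsilon_r=\varepsilon_q$ on the $\sim_{r-1}$-class of $\cC$. So $\varepsilon_r$ is constant on this class. If on the other hand $\cC$ is quiet, then $\varepsilon_r(\cC)=0$ iff $F$ is $\cC$-closed. Subclones of quiet clones are quiet, so a quiet join $\bigvee_i\cC_i$ has $\varepsilon_r$-value $\max_i\varepsilon_r(\cC_i)$. In both cases the $\sim_r$-class of a join is determined by the $\sim_r$-classes of its joinands. Hence $\sim_r$ is a complete congruence, and $L_r$ is a subposet of $L_{r-1}\times\{0,1\}$.

Let $\cC_a$ be the least clone with $\varepsilon_r=1$, and $\cC_b$ the largest clone for which $F$ is closed. They exist by Proposition~\ref{prop:translation}, since $\varepsilon_r$ takes both values on some $\sim_{r-1}$-class, which must be quiet. Let $a,b\in L_{r-1}$ be their classes. A class $x\in L_{r-1}$ has a member with $\varepsilon_r=1$ iff $x\geq a$, as one sees by joining with $\cC_a$. If $x\le b$, then intersecting with $\cC_b$ gives a member with $\varepsilon_r=0$. Finally, if $x\geq a$ has a member with $\varepsilon_r=0$, then $x$ is quiet and hence $x\le b$. Therefore $L_r=L_{r-1}[a,b]$.
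\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Theorem~\ref{thm:BCP}, $J$ arises from a subinterval of $[\cB,\cS^+]$ by twice adding a new least element. This commutes with inverse limits, and for a finite lattice it is the doubling of the interval $[0,0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
It is shown in~\cite[Section~6.3]{BCP} that any finitely many relations in $\Inv(\cB)$ are pp-definable from $\neq$ and a single relation $\underline R_{n-1}$, and that $f_n$ preserves these two. So (1) implies (2).

Assume (2), and let $G$ be a full family on $W=[m]$ with $m\geq n$. For $i\le n$ put $t_i(i)=*$ and $t_i(w)=w$ for $w\ne i$. Then $f_n^*(t_1,\dots,t_n)$ has pattern $\Delta_W$. By Proposition~\ref{prop:translation}(3), the clones in $[\cC,\cS^+]$ are thus distinguished by families on fewer than $n$ points. This gives (3).

By Theorem~\ref{thm:BCP}(2), $\cS^+=\Pol(\rho)$, where $\rho$ consists of the constant and the injective triples. The clones $\Pol(\Gamma)$, for finite $\Gamma$ with $\rho\in\Gamma\subseteq\Inv(\cC)$, form a downward directed subset of $[\cC,\cS^+]$ with intersection $\cC$. So (3) implies (1).
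\end{proof}

\section{Many clones with constants}\label{sec:interval}

In this section we construct a subinterval of $[\cB^+,\cS^+]$ isomorphic to $\Lambda$. The integer $k$ will be represented by a row, and an implication $A\to k$ by an operation which derives this row from the rows representing $A$.

\subsection{Splitting}
A row $P$ \emph{splits} a row $X$ if $X\preceq P$ and the blocks of $X$ do not all lie in the same block of $P$. For a set $\Sigma$ of rows on $V$, let $\overline\Sigma$ be the set of all rows $Q$ such that every $X\subseteq Q$ with $|X|\geq2$ is split by a member of $\Sigma$. If $P\in\overline\Sigma$ splits $X$, then so does a member of $\Sigma$: take one which splits the set of blocks of $P$ meeting $X$.

\begin{lem}\label{lem:split}
$\overline\Sigma$ is the least $\cB^+$-closed family containing $\Sigma$.
\end{lem}
\begin{proof}
Clearly $\overline\Sigma$ is a family which contains $\Sigma$ and is preserved by permutations and constants. Any set of at least two blocks of the pattern of $b_{\{0\}}^*(t,t')$ is split by the pattern of $t$ or by that of $t'$. Hence $\overline\Sigma$ is $\cB^+$-closed.

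Let $F\supseteq\Sigma$ be a $\cB^+$-closed family and $Q\in\overline\Sigma$. We show $Q\in F$ by induction on $|Q|$. For $|Q|\le1$ use a constant. Otherwise take a row of $\Sigma$ splitting $Q$, and restrict it to the domain of $Q$. Each block $\beta$ of the resulting row is the union of a proper subset $Q_\beta$ of $Q$, and $Q_\beta\in F$. We can replace one block $\beta$ after the other by $Q_\beta$, using operations $b_Y^*$ where $Y$ omits just the value on $\beta$.
\end{proof}

An \emph{obstacle} of a $\cB^+$-closed family $F$ is a row $Q\notin F$ all of whose proper subsets are in $F$. By the lemma, an obstacle has at least two blocks and is split by no row of $F$.

\begin{lem}\label{lem:violate}
Let $G$ be a full separating family on $W$, and let $F$ be a $\cB^+$-closed family not preserved by $f_G$. Then there are an obstacle $Q$ of $F$, an identification of $W$ with a subset of $Q$, and rows $\tilde P\in F/Q$ for $P\in G$, such that:
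\begin{enumerate}
\item The restriction of $\tilde P$ to $W$ is $P$, and the domain of $\tilde P$ contains $Q\setminus W$.
\item $f_G^*$ maps suitable tuples with patterns $\tilde P$ to a tuple with pattern $\Delta_Q$. In particular, $Q\in\cC(F)$ whenever $f_G\in\cC\in[\cB,\cS^+]$.
\end{enumerate}
\end{lem}
\begin{proof}
Take tuples with patterns in $F$ whose image under $f_G^*$ has a pattern outside $F$. Some subset $Q$ of this pattern is an obstacle. As in Lemma~\ref{lem:test}(1), let $[a_\beta]$ be the fibre of $f_G$ belonging to $\beta\in Q$. For $P\in G$, the tuple $s_P=(a_\beta(P))_{\beta\in Q}$ has a pattern $\tilde P\in F/Q$, and (2) holds. Since no row of $F$ splits $Q$, every $s_P$ without an entry $*$ is constant.

Call $\beta$ special if $a_\beta$ is one of the tuples $a_w$, $w\in W$, from the definition of $f_G$. For all other $\beta$, the tuple $a_\beta$ has no entry $*$. To obtain (1) it is enough to show that every $a_w$ occurs. Suppose that $a_w$ does not. For $P=\Delta_{W\setminus\{w\}}$, the tuple $s_P$ then has no entry $*$ and is constant. So at most one block is special. Let $\gamma$ be this block, or any block if none is special. Whenever $a_\gamma(P)\ne*$, the tuple $s_P$ has no entry $*$ and is constant. Hence $[a_\beta]\subseteq[a_\gamma]$ for all $\beta\in Q$, contradicting $|Q|\geq2$.
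\end{proof}

\subsection{A tower of families}

\begin{defn}
We define finite sets $V_l$, families $E_l$ on $V_l$, and rows $Q^l_1,\dots,Q^l_l\in E_l$. Let $|V_0|=2$, and let $E_0$ consist of all rows on $V_0$.

For $l\geq1$, put $U_l=V_{l-1}\times\{0,1\}$. The \emph{lift} of a row $P$ on $V_{l-1}$ is $\{\beta\times\{0,1\}:\beta\in P\}$. For $1\le k<l$, let $Q_k^l$ be the lift of $Q_k^{l-1}$. Let $\Sigma_l$ be the set of lifts of rows of $E_{l-1}$, and define the following sets of rows on $U_l$:
\[
E_l'=\overline{\Sigma_l\cup\{\Delta_{U_l}\}},\qquad
H_l=\{P\in E'_l:|P|\geq2\}\setminus\{Q^l_1,\dots,Q^l_{l-1}\}.
\]
Let $V_l$ be the disjoint union of $U_l$ and of new three-element sets $D_P$, one for each $P\in H_l$. The rows $P\cup\{D_P\}$ are the \emph{markers} of level $l$. The \emph{generators} of level $l$ are the rows in $\Sigma_l$, the markers, and $Q_l^l:=\Delta_{V_l}$. Let $E_l$ be the least $\cB^+$-closed family containing the generators. For a set $B$ of positive integers, put
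\[
F_{l,B}=E_l\setminus\{Q^l_k:k\in[l]\setminus B\}.
\]
\end{defn}

We record some immediate consequences. The rows of $E_l$ with domain in $U_l$ are those of $E_l'$. The set $H_l$ contains all rows consisting of two singletons. So $|H_l|\geq|V_{l-1}|+2$, every element of $V_l$ is in the domain of a marker, and there are two markers with disjoint domains. The \emph{shape} of a row is the multiset of its block sizes. All blocks of $Q_k^l$ have size $2^{l-k}$. Hence $Q^l_1,\dots,Q^l_l$ have distinct shapes, none of which is the shape of a marker. We identify the set $Q_k^l$ with $V_k$ in the natural way.

Call a row $X\in E_l$ with $|X|\geq2$ \emph{isolated} if $X\preceq R\in E_l$ and $|R|\geq2$ imply $R=X$. An isolated row is neither a restriction of another row of $E_l$ nor split by one. So deleting isolated rows from $E_l$ leaves a $\cB^+$-closed family.

\begin{lem}\label{lem:tower}
Let $1\le k\le l$.
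\begin{enumerate}
\item The row $Q_k^l$ and all markers of level $l$ are isolated in $E_l$.
\item $F_{l,B}/Q_k^l=F_{k,B}$.
\item Every obstacle of $E_l$ has at most three blocks.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every $R\in E_l$ with $|R|\geq2$ is split by a generator. The only generator with domain $V_l$ is $\Delta_{V_l}$, and the only generator having $D_P$ inside a block is $P\cup\{D_P\}$. This settles $Q_l^l$ and the markers.

For $k<l$ we use induction on $l$. Let $Q^l_k\preceq R$ with $|R|\geq2$. As $Q^l_k$ has no singleton blocks, $R$ is split neither by $\Delta_{U_l}$ nor by $\Delta_{V_l}$. If a row of $\Sigma_l$ splits $R$, then this row is $Q_k^l$ by induction, and $R=Q^l_k$. This covers all $R\in E_l'$, so no $P\in H_l$ satisfies $Q_k^l\preceq P$. Consequently no marker splits $R$, and no case remains.

(2) Suppose that the lift of $P$ lies in $E_l$. It has no singleton blocks, so its subsets of size at least two are split by rows of $\Sigma_l$. Hence $P\in E_{l-1}$. This gives the statement for $k=l-1$, and the general case follows by iteration.

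(3) We use induction, noting that $E_0$ has no obstacles. Let $Q$ be an obstacle of $E_l$ with $|Q|\geq4$. It is not split by $\Delta_{V_l}$, so it has a block $\beta_0$ with $|\beta_0|\geq2$.

Suppose that a block $\beta_1$ meets some $D_P$. For every block $\beta\notin\{\beta_0,\beta_1\}$, the row $Q\setminus\{\beta\}$ is split by a generator, which can only be $P\cup\{D_P\}$. There are at least two such $\beta$, so this marker splits $Q$, a contradiction. Thus $Q$ is a row on $U_l$.

Let $p:U_l\to V_{l-1}$ be the projection, and suppose that $p(\beta)$ meets $p(\gamma)$ for distinct $\beta,\gamma\in Q$. The row $\{\beta,\gamma\}\in E_l'$ is not split by any lift. So $\beta$ and $\gamma$ are singletons with the same projection. Now $Q\setminus\{\gamma\}$ contains $\beta_0$ and is therefore split by a row of $\Sigma_l$. This row also splits $Q$, again a contradiction.

Hence the sets $p(\beta)$ form a row $\hat Q$ on $V_{l-1}$ with $|\hat Q|=|Q|$. It is not in $E_{l-1}$, since $Q$ is a restriction of its lift. Every $X\subsetneq Q$ with $|X|\geq2$ is split by the lift of some $P\in E_{l-1}$ or by $\Delta_{U_l}$. Its projection is then split by $P$ or by $\Delta_{V_{l-1}}\in E_{l-1}$. So $\hat Q$ is an obstacle of $E_{l-1}$, contrary to the induction hypothesis.
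\end{proof}

For $k\geq1$ and $A\subseteq[k-1]$, the family $F_{k,A}$ is full and separating. Put $g_{k,A}=f_{F_{k,A}}$. The next lemma says that this operation acts as the implication $A\to k$ and in no other way.

\begin{lem}\label{lem:action}
Let $k,l\geq1$ and $A\subseteq[k-1]$.
\begin{enumerate}
\item $g_{k,A}$ preserves $E_l$.
\item If $g_{k,A}$ does not preserve $F_{l,B}$, then $A\subseteq B$ and $k\notin B$.
\item $g_{k,A}$ preserves $E_l\setminus\{M,\Delta_{V_l}\}$ for every marker $M$ of level $l$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be the family in question, suppose that it is not preserved, and apply Lemma~\ref{lem:violate} with $G=F_{k,A}$ and $W=V_k$. The obstacle $Q$ has at least $|V_k|\geq4$ blocks. So (1) follows from Lemma~\ref{lem:tower}(3). In the other two cases, (1) shows that $Q\in E_l\setminus F$.

Suppose that $Q=Q_i^l$. Then $W$ is identified with a subset of $V_i$, so $k\le i$, and the rows $\tilde P$ lie in $E_i$. If $k<i$, then $|H_i|\geq|W|+2$, so two of the sets $D_R$ with $R\in H_i$ are disjoint from $W$. Let $P\in G$ be a marker of level $k$. The row $\tilde P$ meets both of these sets, has at least two blocks, and has a block which is not a singleton. No generator splits such a row. Therefore $k=i$, and a permutation of $V_k$ maps $F_{k,A}$ into $F/Q$. In particular, $F/Q$ has at least as many rows of each shape as $F_{k,A}$.

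In case (2) we have $Q=Q_i^l$ with $i\notin B$. Thus $k\notin B$ and $F/Q=F_{k,B}$. Counting the rows of the shape of $Q_j^k$, for $j\in A$, gives $A\subseteq B$.

In case (3), counting the rows of the shape of $M$ excludes $Q=\Delta_{V_l}$. So $Q=M$. Let $D$ be the block of $M$ outside $U_l$. There is a marker $P$ of level $k$ such that $D$ is in the domain of $\tilde P$: if $D\in W$, take one with $D$ in its domain, and otherwise take any. The row $R\in E_l$ corresponding to $\tilde P$ has at least two blocks, one of which contains $D$. So the generator splitting it is $M$, and $R\preceq M$. But $P$ has a block of size three, so a block of $R$ contains three blocks of $M$. This is a contradiction.
\end{proof}

\subsection{The interval}
Let $\cC_1\subseteq\cS^+$ be generated by $\cB^+$ and all $g_{k,A}$. For $\cC\in[\cB^+,\cC_1]$ and a set $B$ of positive integers, put
\[
c_\cC(B)=\{k\geq 1:\Delta_{V_k}\in\cC(F_{k,B})\}.
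\]
Lemmas~\ref{lem:action}(1), \ref{lem:tower}(2) and~\ref{lem:test}(1) give
\[
\cC(F_{l,B})=F_{l,c_\cC(B)}\qquad\text{for all }l\geq 1.
\]
So $c_\cC$ is a closure operator, and $B$ is closed iff all $F_{l,B}$ are $\cC$-closed. The operator is acyclic since $F_{k,B}$ depends only on $B\cap[k]$. By Proposition~\ref{prop:translation}, the map $\cC\mapsto c_\cC$ is a complete homomorphism from $[\cB^+,\cC_1]$ to $\Lambda$.

This map is onto. Given $c\in\Lambda$, let $\cC$ be generated by $\cB^+$ and those $g_{k,A}$ with $k\in c(A)$. Then $c\le c_\cC$. By Lemma~\ref{lem:action}(2), every $c$-closed set is $c_\cC$-closed, so $c=c_\cC$.

Let $\cC_0$ be the clone of those operations in $\cC_1$ which preserve all $F_{l,B}$. Then $c_{\cC_0}$ is the least element of $\Lambda$.

\begin{prop}\label{prop:interval}
The map $\cC\mapsto c_\cC$ is an isomorphism from $[\cC_0,\cC_1]$ onto $\Lambda$.
\end{prop}
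\begin{proof}
It is onto since $c_{\cC\vee\cC_0}=c_\cC$. Let $\cC,\cD\in[\cC_0,\cC_1]$ with $\cC\not\subseteq\cD$. We must show $c_\cC\not\le c_\cD$. Take $G$ and $W$ from Proposition~\ref{prop:translation}(3). We shall see that $G$ is a copy of some $F_{i,A}$.

We have $f_G\in\cC\setminus\cD\subseteq\cC_1\setminus\cC_0$, so $f_G$ fails to preserve some $F_{l,B}$. Apply Lemma~\ref{lem:violate}. The obstacle lies in $\cC_1(F_{l,B})\subseteq E_l$, so it is $Q_i^l$ for some $i\notin B$. Thus $W\subseteq V_i$, and the rows $\tilde P$ lie in $F_{i,B}$. Let $\tilde G$ be the family of their restrictions. Then $\Delta_{V_i}\in\cC_1(\tilde G)$.

By Lemma~\ref{lem:action}(3), $\tilde G$ contains every marker of level $i$. Being isolated, each marker is one of the rows $\tilde P$, so its domain contains $V_i\setminus W$. There are two markers with disjoint domains, and hence $W=V_i$. So $G=\tilde G\subseteq F_{i,B}$, and $G$ contains all markers.

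We claim that $F_{i,\emptyset}\subseteq G$. As $G$ is $\cB^+$-closed, it suffices to show that every $X\in F_{i,\emptyset}$ with $|X|\geq2$ is split by a row of $G$. Some generator splits $X$. If it is a marker, we are done. If it is $\Delta_{V_i}$, then $X$ is a proper restriction of $\Delta_{V_i}$ and lies in the full family $G$. If it is in $\Sigma_i$, then $X\in H_i$, and the marker $X\cup\{D_X\}$ splits $X$.

Therefore $G=F_{i,A}$ for some $A\subseteq[i-1]$, and $i\in c_\cC(A)\setminus c_\cD(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Only the cardinality remains. The operators $B\mapsto B\cup S$, for arbitrary $S$, are distinct elements of $\Lambda$. With Theorem~\ref{thm:BCP}(3) we get $|J|\geq2^{\aleph_0}$. Equality holds because only countably many relations are definable in $(\N,=)$.
\end{proof}

\section{Bounded lattices and acyclic closure operators}\label{sec:universal}

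To complete the proof of Theorem~\ref{thm:main}, we show that $\Lambda$ contains every pro-bounded lattice. No clones appear in the argument.

\begin{prop}\label{prop:universal}
Every finite bounded lattice embeds into $\Lambda(T)$ for some finite chain $T$.
\end{prop}
\begin{proof}
A \emph{representation} of a lattice $K$ is a homomorphism $x\mapsto c_x$ from $K$ to some $\Lambda(T)$ with $T$ finite. Representations can be added by concatenating the chains. They can also be \emph{relativized} to $G\subseteq T$, by passing to the operators $Z\mapsto c_x(Z\cup G)\setminus G$ on $T\setminus G$.

By Theorem~\ref{thm:lattices}(2), it suffices to show that if $K$ has an injective representation, then so does $L=K[a,b]$. Adding all relativizations of the given representation, we obtain a representation $c$ of $K$ on a chain $T$ such that
\[
c_x(\emptyset)\subseteq c_{x'}(\emptyset)\iff x\le x'.
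\]
Let $d$ be a copy of its relativization to $c_b(\emptyset)$, on a chain $T_0$. Then $d_x(\emptyset)=\emptyset$ iff $x\le b$.

We first extend $d$ to a representation which simulates $c$, but only when started on a non-empty set. We then add one point which distinguishes the two copies of $[a,b]$.

\emph{Step 1: The simulation.}
Let $T'$ be the set of words $\tau=ts_1\cdots s_r$, where $r\geq0$, $t\in T_0$, and $s_1,\dots,s_r\in T$ are distinct. Order the words by length, and words of equal length lexicographically. Put $\sigma(\tau)=\{s_1,\dots,s_r\}$ and $\sigma(Z)=\bigcup_{\tau\in Z}\sigma(\tau)$. Define $e_x\in\Lambda(T')$ by declaring $Z$ closed iff $Z\cap T_0$ is $d_x$-closed and, for every word $\tau s\in T'$,
\[
\tau\in Z\ \text{ and }\ s\in c_x(\sigma(Z_{<\tau s}))\quad\Longrightarrow\quad\tau s\in Z.
\]
Then $e_x(\emptyset)=\emptyset$ iff $x\le b$. By induction along $T'$, we have $\sigma(e_x(Z)\cap I)\subseteq c_x(\sigma(Z\cap I))$ for every initial segment $I$ of $T'$. Consequently, for $\tau s\notin Z$,
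\[
\tau s\in e_x(Z)\iff\tau\in e_x(Z)\ \text{ and }\ s\in c_x(\sigma(Z_{<\tau s})).
\]
Induction on the length of words now shows that $x\mapsto e_x$ preserves meets. In particular it is monotone.

For joins, let $Z$ be closed under $e_x$ and $e_{x'}$. Then $Z\cap T_0$ is $d_{x\vee x'}$-closed. Let $\tau\in Z$ and $\tau s\in T'\setminus Z$, and put $S=\sigma(Z_{<\tau s})$. We have to prove $s\notin c_{x\vee x'}(S)$. We know that $s\notin c_x(S)$.

Suppose that $s'\in c_x(S)\setminus S$ for some $s'<s$. Then $s'\in c_x(S_{<s'})$, and $\tau s'$ is a word since $\sigma(\tau)\subseteq S$. The words from $\tau s'$ up to $\tau s$ are of the form $\tau s''$ with $s''\geq s'$. As $\tau\in Z$, it follows that $S_{<s'}\subseteq\sigma(Z_{<\tau s'})$. Hence $\tau s'\in Z$ and $s'\in S$, a contradiction.

By acyclicity, the set $S_{<s}\cup\{s''\in T:s''>s\}$ is therefore $c_x$-closed. For the same reason it is $c_{x'}$-closed. It contains $S$ and omits $s$, as required. So $e$ is a representation of $K$. Moreover:
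\begin{equation}\label{eq:sim}
\text{if $Z\neq\emptyset$ is $e_x$-closed, then $\sigma(Z)$ is $c_x$-closed.}
\end{equation}
Indeed, let $\tau$ be the last word of $Z$. Any $s\in c_x(\sigma(Z))\setminus\sigma(Z)$ would force the later word $\tau s$ into $Z$.

\emph{Step 2: The new point.}
Let $\pi:L\to K$ be the projection, $j=(a,1)$ and $m=(b,0)$. For $y\in L$, the definition of $K[a,b]$ gives the following. If $\pi y\geq a$ and $\pi y\not\le b$, then $y\geq j$. If $\pi y\le b$, then exactly one of $y\geq j$ and $y\le m$ holds.

Put $D=c_a(\emptyset)$ and append a new largest element $u$ to $T'$. For $y\in L$ and $x=\pi y$, let $h_y$ be given by the implications of $e_x$, the implications $Z\to u$ for all non-empty $Z\subseteq T'$ with $D\subseteq c_x(\sigma(Z))$, and, if $y\geq j$, the implication $\emptyset\to u$. We claim that for $Z\subseteq T'$,
\[
u\in h_y(Z)\iff
\begin{cases}
D\subseteq c_x(\sigma(Z))&\text{if }Z\neq\emptyset,\\
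y\geq j&\text{if }Z=\emptyset.
\end{cases}
\]
By Step 1, $c_x(\sigma(e_x(Z)))=c_x(\sigma(Z))$. So $u\in h_y(Z)$ iff either $y\geq j$, or $e_x(Z)\neq\emptyset$ and $D\subseteq c_x(\sigma(Z))$. The first alternative implies $D\subseteq c_x(\emptyset)$. For $Z=\emptyset$, the second one implies $x\not\le b$ and $x\geq a$, and hence $y\geq j$. This proves the claim, which shows that $y\mapsto h_y$ preserves meets.

For joins, let $Z$ be closed under $h_y$ and $h_{y'}$. Then $Z\cap T'$ is closed under $e_{\pi(y\vee y')}$, so we may assume $u\notin Z$. If $Z=\emptyset$, then $\pi y,\pi y'\le b$ and $y,y'\not\geq j$. Thus $y\vee y'\le m$, and $y\vee y'\not\geq j$. If $Z\neq\emptyset$, then $\sigma(Z)$ does not contain $D$, and it is $c_{\pi(y\vee y')}$-closed by~\eqref{eq:sim}. In both cases $Z$ is $h_{y\vee y'}$-closed.

So $h$ is a representation of $L$, and $h_y$ determines whether $y\geq j$. The sum of $h$ and $c\circ\pi$ is injective.
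\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Complete sublattices of $J$ are pro-bounded by item (1). Conversely, by Proposition~\ref{prop:universal}, a pro-bounded lattice embeds completely into a product $\prod_n\Lambda(T_n)$ with non-empty finite chains $T_n$. Concatenating the chains embeds this product completely into $\Lambda$. Now apply item (2) and Theorem~\ref{thm:BCP}(3). Finally, a finite pro-bounded lattice embeds into a finite product of bounded lattices, and so it is bounded by Theorem~\ref{thm:lattices}(1) and its dual.
\end{proof}

\section{The clones above Richard}\label{sec:richard}

We follow the plan of Sections~\ref{sec:cubes} and~\ref{sec:interval}, but undefined entries are no longer needed. In this section all clones are in $[\cR,\Pol(\neq)]$.

\subsection{Closure operators on partitions}
Let $\Pi(V)$ be the set of partitions of $V$. We identify $F\subseteq\Pi(V)$ with the relation formed by the tuples in $\N^V$ with pattern in $F$. Let $\cC[F]$ be the least $\cC$-invariant set of partitions containing $F$.

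\begin{lem}\label{lem:kernel}
If $f\in\cC$ and the kernel of $g$ is contained in that of $f$, then $g\in\cC$.
\end{lem}
\begin{proof}
Let $\iota$ be a binary injection. The operation $r(y,x)=\iota(y,g(x))$ is in $\cR$, and $r(f(x),x)$ has the same kernel as $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:richard}(1)]
Map $\cC$ to the sequence of the operators $F\mapsto\cC[F]$, an element of $\prod_n\Clo(\Pi([n]))$. This map is injective and preserves joins by the Galois connection. For meets, suppose that $Q\in\cC_i[F]$ for all $i$, and choose tuples $t_1,\dots,t_k$ representing the members of $F$. Each $\cC_i$ contains a $k$-ary operation which maps $t_1,\dots,t_k$ to a tuple with pattern $Q$. An operation whose kernel is the intersection of the kernels of these operations does the same. It lies in $\bigcap_i\cC_i$ by Lemma~\ref{lem:kernel}.
\end{proof}

A \emph{down-set} is a non-empty set of partitions which is closed under refinement. Down-sets are $\cR$-invariant. For a down-set $G$ on $W$, choose a tuple $t_P$ with pattern $P$ for each $P\in G$. The points $a_w=(t_P(w))_{P\in G}$ are distinct. For $Q\in\Pi(W)$, let $f_{G,Q}$ be an operation whose fibres are the sets $\{a_w:w\in\beta\}$ with $\beta\in Q$, and singletons. By Lemma~\ref{lem:kernel}, we have $Q\in\cC[G]$ iff $f_{G,Q}\in\cC$.

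Let $Q^w$ arise from $Q$ by making $w$ a singleton. Call $(G,Q)$ \emph{critical} if $|W|\geq3$, $Q\notin G$, and $Q^w\in G$ for all $w\in W$. In this case $Q$ has no singleton blocks.

\begin{lem}\label{lem:critical}
If $\cC\not\subseteq\cD$, then there is a critical pair $(G,Q)$ such that $G$ is $\cD$-invariant and $Q\in\cC[G]$.
\end{lem}
\begin{proof}
Take $G\subseteq\Pi(W)$ invariant under $\cD$ but not under $\cC$, with $|W|$ minimal, and let $Q\in\cC[G]\setminus G$. By minimality no two coordinates agree throughout $G$, so applying an injection gives $\Delta_W\in G$. Any refinement of $P\in G$ arises from $P$ and $\Delta_W$ by a binary operation injective in the first direction. So $G$ is a down-set. Its proper projections are $\cC$-invariant by minimality, which gives $Q^w\in G$. Finally, down-sets on at most two points are invariant under $\Pol(\neq)$.
\end{proof}

\subsection{Matchings}
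For $n\geq3$, define a graph $X_n$ as follows. Take disjoint $4$-cycles $p_iq_ir_is_i$ for $i\in[n]$, and join $s_i$ to $p_{i+1}$ by a path with $2i$ new inner vertices, where $p_{n+1}=p_1$. The set $M_n$ of perfect matchings of $X_n$ has at least $2^n$ elements.

The graph $X_n$ has a cycle of length $n^2+5n$, and all its cycles other than the given $4$-cycles have length between $n^2+3n$ and $n^2+5n$. So $X_n$ is isomorphic to a subgraph of $X_l$ only if $n=l$. An automorphism of $X_n$ permutes the $4$-cycles and hence the connecting paths. As these paths have distinct lengths and $n\geq3$, it is the identity.

We regard matchings as partitions whose blocks are edges or singletons. For $A\subseteq M_n$, let $N_{n,A}$ be the down-set consisting of $A$ and all non-perfect matchings of $X_n$.

\begin{lem}\label{lem:match}
Let $(G,Q)$ be a critical pair on $W$, and let $F$ be a down-set of matchings of $X_l$ not preserved by $f_{G,Q}$. Then $W$ can be identified with a set of vertices of $X_l$ so that the following holds. There are $\tilde P\in F$ for $P\in G$, and a partition $\eta$ of the remaining vertices, such that $\tilde P$ restricts to $P$ on $W$, $\eta\preceq\tilde P$, and $f_{G,Q}$ maps tuples with patterns $\tilde P$ to a tuple with pattern $Q\cup\eta\notin F$.
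\end{lem}
\begin{proof}
Take tuples $u_P$ with patterns $\tilde P\in F$ whose image has a pattern $R\notin F$. Call $(u_P(v))_{P\in G}$ the column of the vertex $v$. If $a_w$ is not a column, then $R$ refines $\tilde P$ for $P=Q^w$, which is impossible. Since $Q$ has no singletons and $|W|\geq3$, each $w$ shares a block with another element in some $P\in G$. If $a_w$ were the column of two vertices, $\tilde P$ would have a block of size at least three. So each $a_w$ is the column of exactly one vertex, which we identify with $w$. Let $\eta$ partition the other vertices according to their columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:richard}(2) and (3)]
For $A\subseteq M_n$ and $Q\in M_n\setminus A$, the pair $(N_{n,A},Q)$ is critical. Let $g_{n,A,Q}$ be the associated operation. It preserves $\neq$, because each edge of $Q$ forms a matching in $N_{n,A}$. If it violates a down-set $F$ of matchings of $X_l$, then the identification in Lemma~\ref{lem:match} sends edges of $X_n$ to edges of $X_l$. Hence $n=l$, the identification is the identity, and
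\begin{equation}\label{eq:match}
N_{n,A}\subseteq F\quad\text{and}\quad Q\notin F.
\end{equation}

Let $\cD_1$ be generated by $\cR$ and all $g_{n,A,Q}$. By~\eqref{eq:match}, the set of all matchings of $X_n$ is $\cD_1$-invariant. So each $\cC\in[\cR,\cD_1]$ defines operators $c_{\cC,n}\in\Clo(M_n)$ by
\[
\cC[N_{n,A}]=N_{n,c_{\cC,n}(A)}.
\]
By the proof of item (1), this gives a complete homomorphism to $\prod_{n\geq3}\Clo(M_n)$. It is onto: by~\eqref{eq:match}, a sequence $(c_n)$ is the image of the clone generated by $\cR$ and the $g_{n,A,Q}$ with $Q\in c_n(A)\setminus A$. Let $\cD_0$ consist of the operations in $\cD_1$ which preserve all $N_{n,A}$. The homomorphism remains onto when restricted to $[\cD_0,\cD_1]$.

To see that the restriction is injective, let $\cC\not\subseteq\cD$ be in this interval, and take $(G,Q)$ from Lemma~\ref{lem:critical}. Then $f_{G,Q}\in\cD_1\setminus\cD_0$ violates some $N_{l,B}$. Apply Lemma~\ref{lem:match}, and let $\tilde G\subseteq N_{l,B}$ be the down-set generated by the $\tilde P$. The partition $Q\cup\eta$ lies in $\cD_1[\tilde G]\setminus N_{l,B}$. So it is a perfect matching, and $\tilde G$ is not $\cD_1$-invariant. By~\eqref{eq:match}, $\tilde G$ contains all non-perfect matchings.

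An edge of $\eta$ would belong to every $\tilde P$, so no adjacent edge could occur in $\tilde G$. Hence $\eta$ is empty, and $G=\tilde G=N_{l,A}$ for some $A$. Thus $Q\in c_{\cC,l}(A)\setminus c_{\cD,l}(A)$.

We have shown $[\cD_0,\cD_1]\cong\prod_{n\geq3}\Clo(M_n)$. For $Y\subseteq M_n$, the operators $c$ with $c(\emptyset)\supseteq M_n\setminus Y$ form an interval isomorphic to $\Clo(Y)$. Taking $|Y|=n-2$ gives (2). Item (3) follows from (1), (2) and Theorem~\ref{thm:lattices}, since each finite upper bounded lattice embeds into $\Clo([n])$ for all large $n$.
\end{proof}

\section{The lattice as a whole}\label{sec:whole}

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
(1) Let $R_3$ be the $6$-ary relation $x_1\neq y_1\vee x_2\neq y_2\vee x_3\neq y_3$, and let $D$ be the set of $9$-tuples with at least four distinct entries. Put $\cC=\Pol(R_3,\neq)$ and $\cD=\Pol(D,\neq)$.

We first show $\cS\cap\cC=\cS\cap\cD$. Let $f\in\cS$. If any three fibres of $f$ have a common fixed coordinate, then $f$ preserves both $R_3$ and $D$. Otherwise, take three fibres without one. Choose three points in each, filling all free coordinates with new, pairwise distinct values. Every coordinate takes at least four values on these nine points, so $f$ violates $D$. Using two of the points from each fibre, we see that $f$ also violates $R_3$.

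Let $h$ be a $6$-ary operation whose fibres are the disjoint cubes
\[
[*,0,0,*,1,1],\qquad[0,*,0,2,*,2],\qquad[0,0,*,3,3,*],
\]
and singletons. By Lemma~\ref{lem:cubical} and the above, $h\in\cS\setminus\cC$. It remains to show $h\in\cC\vee\cD$, that is, that $h$ preserves every relation $\rho$ which is pp-definable both from $\{R_3,\neq\}$ and from $\{D,\neq\}$.

The relations $R_3$, $D$ and $\neq$ are down-sets. So once equalities have been eliminated, the quantified variables of a pp formula over them can be given new, pairwise distinct values. The definition from $R_3$ thus shows that $\rho$ is the conjunction of its projections of arity at most six. We may therefore assume that $\rho$ has arity at most six. The definition from $D$ shows that $\rho$ is a conjunction of equalities and of conditions saying that certain variables take at least a certain number of values.

So it suffices to find, for any set of at most six points of $\N^6$, a coordinate which takes no more values on them than $h$ does. If one of the three cubes contains at most one of the points, take a coordinate fixed in the other two cubes. Otherwise each cube contains exactly two of the points. Then $h$ takes three values, and the first coordinate at most three.

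(2) Finitely generated free lattices are countable. By Theorem~\ref{thm:lattices}(3) they embed into countable products of finite bounded lattices. Now apply Theorems~\ref{thm:main} and~\ref{thm:richard}.

(3) If a lattice is the disjoint union of an ideal and a filter, then any copy of $M_3$ lies in one of the two parts, because two of its atoms do. We apply this three times. The lattice $\fL$ is the union of the ideal $I_\cI$ and the filter of clones containing the constants. The ideal divides further as in Theorem~\ref{thm:BCP}(1). The filter divides into $I_{\cI^+}$ and the set $\fL'$ of clones containing a unary operation with fibres $\{0\}$ and $\N\setminus\{0\}$, since every non-constant non-injective unary operation generates such an operation~\cite[Section~4]{BCP}.

Three of the four resulting pieces are meet-semidistributive by Theorems~\ref{thm:main} and~\ref{thm:richard}, whereas $M_3$ is not. As for $\fL'$, by~\cite[Theorem~8]{BCP} the sets of essential operations of its members form a chain, and a set which occurs with some unary part also occurs with every larger one. So $\fL'$ embeds into the product of this chain and the lattice of closed monoids above the permutations. The latter is distributive by~\cite[Theorem~7]{BCP}, and hence so is $\fL'$.
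\end{proof}

\section{Open problems}

Our theorems characterize the sublattices of the three pieces separately. They do not cover sublattices which meet both halves of $I_\cI$, and Theorem~\ref{thm:whole}(1) shows that new lattices arise in this way.
\begin{itemize}
\item Which finite lattices embed into $I_\cI$?
\item Which finite bounded lattices are isomorphic to intervals, rather than sublattices, of $I_{\cI^+}$?
\end{itemize}

\end{document}
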